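\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The innovations problem of nonlinear filtering \\ with $L^1$-integrable feedback gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

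{\bf Abstract.} Allinger and Mitter \cite{AM81} proved the innovations conjecture of Frost and Kailath for a signal which is independent of the noise and has finite mean energy. We prove it for every independent signal for which the law of the observation is absolutely continuous with respect to the Wiener measure. We also prove it for Lipschitz systems with correlated, possibly degenerate noise and with feedback from the observation, as soon as the random gain of the feedback is integrable. The exponent $1$ is critical: the conjecture fails for a scalar linear equation whose gain has all moments of order $p<1$.

\section{Introduction}

Fix $T>0$ and a filtered probability space $(\Omega,\F,\{\F_t\},\PP)$ which satisfies the usual conditions and carries a $d$-dimensional Brownian motion $W$. The completed natural filtration of a process $X$ is written $\{\F^X_t\}$. Let $\C$ be the space of continuous paths $y:[0,T]\to\R^d$ with $y_0=0$, let $\{\B_t\}$ be its coordinate filtration, and let $\bP$ be the Wiener measure, with expectation $\bE$. We put $\|y\|_t:=\sup_{s\le t}|y_s|$.

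In nonlinear filtering, a progressively measurable signal $z$ is observed through
\begin{equation}\label{obs}
Y_t=\int_0^t z_s\,ds+W_t,\quad t\in[0,T].
\end{equation}
We call $\int_0^T|z_t|^2dt$ the energy of $z$. If $\E\int_0^T|z_t|\,dt<\infty$ and $\hat z_t:=\E[z_t\,|\,\F^Y_t]$, then the innovation $\nu:=Y-\int_0^\cdot\hat z_s\,ds$ is an $\{\F^Y_t\}$-Brownian motion. The law of $Y$ is absolutely continuous with respect to $\bP$ if and only if the energy of $\hat z$ is almost surely finite, and for this it suffices that the energy of $z$ be almost surely finite. See \cite[Chapter 7]{LS01}.

The innovation can be defined without any moment of $z$. Let $Y$ be any process whose law has a density $L$ with respect to $\bP$. Choose a $\{\B_t\}$-predictable and $\bP$-a.s.\ continuous version of $L_t:=\bE[L\,|\,\B_t]$, and a predictable $u$ with $dL_t=L_tu_t\,dy_t$. Almost surely, $\inf_tL_t(Y)>0$ and $u(Y)$ has finite energy. By Girsanov's theorem, the process $\nu$ defined by
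\begin{equation}\label{sde}
Y_t=\int_0^tu_s(Y)\,ds+\nu_t
\end{equation}
is an $\{\F^Y_t\}$-Brownian motion, and
\begin{equation}\label{logL}
\log L_t(Y)=\int_0^tu_s(Y)\,d\nu_s+\frac12\int_0^t|u_s(Y)|^2ds.
\end{equation}
When both definitions of $\nu$ apply, they agree, because the semimartingale decomposition of $Y$ in its own filtration is unique.

\begin{definition}
The process $Y$ has the innovation property if $\F^Y_t=\F^\nu_t$ for all $t\in[0,T]$.
\end{definition}

The conjecture that this property holds goes back to Frost and Kailath \cite{FK71}. It is true for Gaussian $Y$ (Hitsuda \cite{Hi68}). It is false for general signals, by the example of Tsirelson \cite{Ts75}; see also Bene\v s \cite{Be77}. The innovations problem is to decide for which signals it is true, and is surveyed in \cite{He11}.

For $z$ independent of $W$, Clark \cite{Cl69} treated bounded signals, and Allinger and Mitter \cite{AM81} treated signals with $\E\int_0^T|z_t|^2dt<\infty$. The latter is the most general result for independent signals that we know of. Classes of dependent signals of diffusion type were treated by Krylov \cite{Kr79}, under smoothness and non-degeneracy assumptions, by Chitashvili \cite{Ch85}, and by Heunis and Lucic \cite{HL08}. For bounded Lipschitz coefficients, see also the particle method of Kurtz and Xiong \cite{KX99}. \"Ust\"unel and Zakai \cite{UZ07} solved equations of the form \eqref{sde} in the strong sense under exponential integrability conditions on the Malliavin derivative of $u$, and \"Ust\"unel \cite{Us15} reformulated the innovation property as an identity between entropy and energy.

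To our knowledge, two questions have remained open. Does the conjecture hold for independent signals with no moment assumption? Does it hold for signals which depend on the observation in a Lipschitz way, when the signal and the Lipschitz constant are random and unbounded? We answer both.

For independent signals, absolute continuity of the law of $Y$ is enough (Theorem \ref{indep}). For dependent signals, with path-dependent coefficients and correlated, possibly degenerate noise, it is enough that the Lipschitz constant with respect to the observation, which we call the gain, be integrable (Theorem \ref{main}). No moment of the signal is assumed there. Moments of the gain of all orders $p<1$ are not enough, even for the scalar linear equation $dY_t=(a_tY_t+c_t)\,dt+dW_t$ with $(a,c)$ independent of $W$ (Theorem \ref{counter}). We also obtain a criterion which refers to no model: the innovation property holds if $L$ has bounded variation, and in particular if $L$ is Lipschitz (Theorem \ref{BV}). It may fail if $L$ is H\"older continuous of every order less than $1$.

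The method shares some tools with the uniqueness proof of Buckdahn, Hu and Tang \cite{BHT18} for BSDEs. They stop the difference of two solutions, control all the resulting Girsanov densities at once by a Young inequality, and conclude by uniform integrability on a short time interval. We take two solutions of \eqref{sde} and stop when their distance in the Cameron--Martin norm reaches $r$. At that time their log-likelihoods differ by an almost Gaussian variable of size $r$. On the other hand, the difference of the solutions divided by $r$ is a Girsanov shift of energy at most $1$, carried by a shrinking interval. Estimates which are uniform over such shifts show that the log-likelihoods differ by $o(r)$. Hence the solutions never separate.

\section{Uniqueness}

For $x\ge0$ and $\mu>0$, put $\psi(x,\mu):=x\exp\big(\mu\sqrt{2\log(1+x)}\,\big)$. The first lemma is the Young inequality of Hu and Tang \cite{HT18}, as stated in \cite[Lemma 2.1]{BHT18}. The second is a variant of \cite[Lemma 2.2]{BHT18}, in which only the energy of the integrand is bounded.

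\begin{lemma}\label{young}
If $x\in\R$, $y\ge0$ and $\mu>0$, then $e^xy\le e^{x^2/(2\mu^2)}+e^{2\mu^2}\psi(y,\mu)$.
\end{lemma}

\begin{lemma}\label{gauss}
Let $q$ be progressively measurable with energy at most $\gamma^2$, where $\gamma>0$, and let $M:=\int_0^Tq_s\,dW_s$. Then $\E\, e^{M^2/(4\gamma^2)}\le\sqrt2$.
\end{lemma}

\begin{proof}
We have $\E\,e^{\lambda M}\le e^{\lambda^2\gamma^2/2}$ for all $\lambda\in\R$. Integrate in $\lambda$ against the centered normal law of variance $1/(2\gamma^2)$.
\end{proof}

\begin{proposition}\label{uac}
Let $X^i=W+\int_0^\cdot q^i_s\,ds$, $i\in I$, where the $q^i$ are progressively measurable and their energies form a family bounded in probability. If $N_n\subset\C$ are Borel sets with $\bP(N_n)\to0$, then
$$\sup_{i\in I}\PP(X^i\in N_n)\to0 .$$
In particular, the law of each $X^i$ is absolutely continuous with respect to $\bP$.
\end{proposition}

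\begin{proof}
Fix $i$, $\gamma>0$ and $c>0$, and set $\mu:=\sqrt2\,\gamma$. Let $q$ be equal to $q^i$ until the energy exceeds $\gamma^2$ and to $0$ afterwards, and let $X:=W+\int_0^\cdot q_s\,ds$. By Girsanov's theorem, $X$ is a Brownian motion under an equivalent probability $\mathbb Q$ with $d\PP/d\mathbb Q\le e^M$, where $M:=\int_0^Tq_s\,dX_s$. Apply Lemma \ref{young} with $x=M$ and $y=c\,1_{N_n}(X)$, and then Lemma \ref{gauss} under $\mathbb Q$. This gives
$$
\PP(X^i\in N_n)\le\PP\Big(\int_0^T|q^i_s|^2ds>\gamma^2\Big)+\frac{\sqrt2}{c}+e^{2\mu^2}\frac{\psi(c,\mu)}{c}\,\bP(N_n).
$$
Take the supremum over $i$, and let $n$, $c$ and $\gamma$ tend to infinity in this order.
\end{proof}

We use below the standard fact that an identity between stochastic integrals on the Wiener space remains true when it is evaluated along a continuous semimartingale with an absolutely continuous law.

Let $Y$ be a process with law $L\cdot\bP$. We construct a second solution of \eqref{sde} by the coupling of Yamada and Watanabe \cite{YW71}, whose theorem is also the starting point of \cite{AM81}. Let $\kappa(\nu,\cdot)$ be the conditional law of $Y$ given $\nu$. The increments of $\nu$ after $t$ are independent of $\F^Y_t$, and therefore
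\begin{equation}\label{causal}
\kappa(\nu,\Gamma)\ \mbox{ is $\F^\nu_t$-measurable for every }\Gamma\in\B_t .
\end{equation}
Endow $\Omega\times\C$ with the probability $\PP(d\omega)\kappa(\nu(\omega),dy')$, still denoted by $\PP$, and call $Y'$ the second coordinate. The triples $(Y,Y',\nu)$ and $(Y',Y,\nu)$ have the same law. Hence \eqref{sde} and \eqref{logL} hold for $Y'$, with the same $\nu$.

Let $\{\mathcal E_t\}$ be a complete filtration on $\Omega$ to which $\nu$ is adapted. If $\zeta$ is an integrable variable on $\Omega$, $G\in\mathcal E_t$ and $\Gamma\in\B_t$, then $\E[\zeta1_G1_\Gamma(Y')]=\E[\zeta1_G\,\kappa(\nu,\Gamma)]$. By \eqref{causal}, it follows that
\begin{equation}\label{immersion}
\E[\zeta\,|\,\mathcal E_t\vee\F^{Y'}_t]=\E[\zeta\,|\,\mathcal E_t].
\end{equation}
In particular, $\nu$ is a Brownian motion for the usual augmentation $\{\G_t\}$ of $\{\F^Y_t\vee\F^{Y'}_t\}$. We set
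$$
U:=u(Y),\quad U':=u(Y'),\quad v:=U-U',\quad \ell_t:=\log L_t(Y)-\log L_t(Y'),
$$
so that $Y-Y'=\int_0^\cdot v_s\,ds$, and we introduce
$$
A_t:=\int_0^t|v_s|^2ds,\qquad \tau_r:=\inf\{t:A_t>r^2\}\wedge T,\quad r\ge0 .
$$
Then $A_{\tau_r}=r^2\wedge A_T$, $Y=Y'$ on $[0,\tau_0]$, and $\tau_r\downarrow\tau_0$ as $r\downarrow0$.

\begin{proposition}\label{crit}
Each of the following conditions implies that $Y$ has the innovation property:

(i) $\ell^+_{\tau_r}/r\to0$ in probability as $r\downarrow0$;

(ii) $\limsup_{r\downarrow0}|\ell_{\tau_r}|/r<\infty$ almost surely.
\end{proposition}

\begin{proof}
From \eqref{logL},
$$
\ell_t=\int_0^tv_s\,d\nu_s+\frac12\int_0^tv_s\cdot(U_s+U'_s)\,ds .
$$
At $t=\tau_r$, the last integral is bounded in absolute value by $r(\int_{\tau_0}^{\tau_r}|U_s+U'_s|^2ds)^{1/2}$, which is $o(r)$. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY99}, the stochastic integral equals $\beta_{A_t}$, where $\beta$ is a real Brownian motion on an extension of the space. Thus
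\begin{equation}\label{bm}
\ell_{\tau_r}=\beta_{r^2}+o(r)\quad\mbox{as $r\downarrow0$, almost surely on }\{A_T>0\}.
\end{equation}

Assume (i). Exchanging $Y$ and $Y'$ preserves $\tau_r$ and changes the sign of $\ell$, so $\ell_{\tau_r}/r\to0$ in probability. For $\eps>0$, we deduce from \eqref{bm} that
$$
\PP(A_T>0)\le\limsup_{r\downarrow0}\PP(|\beta_{r^2}|\le\eps r)\le\eps .
$$
Hence $A_T=0$. Under (ii) the same conclusion follows from \eqref{bm}, since $\limsup_{r\downarrow0}|\beta_{r^2}|/r=\infty$ by the law of the iterated logarithm.

In both cases $Y=Y'$. Thus $1_\Gamma(Y)=\kappa(\nu,\Gamma)$ almost surely for each Borel set $\Gamma$, and \eqref{causal} gives $\F^Y_t\subset\F^\nu_t$. The opposite inclusion follows from \eqref{sde}.
\end{proof}

We first apply this criterion to independent signals.

\begin{theorem}\label{indep}
Let $Y=S+W$, where $S$ is a continuous process with $S_0=0$ which is independent of $W$. If the law of $Y$ is absolutely continuous with respect to $\bP$, then $Y$ has the innovation property.

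In particular, the observation \eqref{obs} of a signal $z$ independent of $W$ has this property if $z$ has almost surely finite energy, or if $\E\int_0^T|z_t|\,dt<\infty$ and $\hat z$ has almost surely finite energy.
\end{theorem}

\begin{proof}
For $r\in(0,1)$ we magnify the difference of the two solutions by setting
$$
X^r_t:=Y'_t+\frac1r\int_0^{t\wedge\tau_r}v_s\,ds .
$$
Then $X^r=Y'$ on $[0,\tau_0]$, and $Y=(1-r)Y'+rX^r$ on $[0,\tau_r]$. Moreover, $X^r$ is the $\{\G_t\}$-Brownian motion $\nu$ plus a drift of energy at most $2+2\int_0^T|U'_s|^2ds$. So Proposition \ref{uac} applies to the family $\{X^r,\ 0<r<1\}$.

Fix $t\in(0,T]$, and let $\Delta_iy$, $1\le i\le2^n$, be the increments of $y$ on the uniform partition of $[0,t]$ into $2^n$ intervals. By the independence of $S$ and $W$, a version of $\bE[L\,|\,\Delta_iy,\ 1\le i\le2^n]$ is
$$
L^n_t(y):=\E\exp\Big(\frac{2^n}{t}\sum_{i}\big(\Delta_iS\cdot\Delta_iy-\tfrac12|\Delta_iS|^2\big)\Big).
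$$
This is a convex function of $y$. Therefore, on $\{t\le\tau_r\}$,
$$
L^n_t(Y)\le(1-r)L^n_t(Y')+rL^n_t(X^r).
$$
By martingale convergence, $L^n_t\to L_t$ $\bP$-a.s. The three processes have absolutely continuous laws, so the inequality passes to $L_t$. It holds simultaneously for all rational $t\le\tau_r$, and by continuity for $t=\tau_r$. Since $\log x\le x-1$, we obtain
\begin{equation}\label{convex}
\frac{\ell_{\tau_r}}{r}\le\frac{L_{\tau_r}(X^r)-L_{\tau_r}(Y')}{L_{\tau_r}(Y')} .
\end{equation}

Let $w_\delta(y)$ be the supremum of $|L_t(y)-L_s(y)|$ over rational $s,t$ with $|t-s|<\delta$. Since $L_{\tau_0}(X^r)=L_{\tau_0}(Y')$, inequality \eqref{convex} yields
$$
\frac{\ell^+_{\tau_r}}{r}\le\frac{w_\delta(X^r)+w_\delta(Y')}{\inf_tL_t(Y')}\quad\mbox{on }\{\tau_r-\tau_0<\delta\}.
$$
As $\delta\downarrow0$, we have $w_\delta\to0$ $\bP$-a.s. Hence $w_\delta(Y')\to0$ almost surely and, by Proposition \ref{uac}, $w_\delta(X^r)\to0$ in probability uniformly in $r$. Letting first $r\downarrow0$ and then $\delta\downarrow0$, we get condition (i) of Proposition \ref{crit}.

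In the two particular cases, absolute continuity follows from Proposition \ref{uac}, applied to $(W,z)$ and to $(\nu,\hat z)$ respectively.
\end{proof}

\begin{remark}\rm
The process $S$ need not be absolutely continuous. For instance, by \cite{Ch01} the theorem applies when $S$ is a fractional Brownian motion of index greater than $3/4$, multiplied by an arbitrary independent random variable.

The assumption on the law of $Y$ cannot be dropped. Take $d=1$ and $z_t=\theta g(t)$, where $\theta$ is a symmetric random sign independent of $W$, and $g\in L^1(0,T)$ is not square integrable on any interval $(0,t)$. By the Cameron--Martin dichotomy, $\theta$ is $\F^Y_t$-measurable for all $t>0$. Thus $\nu=W$, which does not determine $\theta$.
\end{remark}

Following \cite{FH01}, we say that $L$ has bounded variation if it is the limit in $L^1(\bP)$ of cylindrical functions $F^n$ of class $C_b^\infty$ such that $V:=\sup_n\bE|DF^n|<\infty$. Here $|DF|$ is the norm of the Malliavin derivative in $L^2(0,T;\R^d)$. This class contains the Sobolev space $\mathbb D^{1,1}$. Hence it contains the densities with finite Fisher information and those which are Lipschitz for $\|\cdot\|_T$.

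\begin{theorem}\label{BV}
If the law of $Y$ has a density $L$ of bounded variation with respect to $\bP$, then $Y$ has the innovation property.
\end{theorem}

\begin{proof}
We use Girsanov densities along the segment between the two solutions, as is done for Markovian equations in \cite{KR05}. For a bounded continuous $F$ on $\C$, we choose the version
$$
F_t(y):=\int_\C F(y_{\cdot\wedge t}+w-w_{\cdot\wedge t})\,\bP(dw)
$$
of $\bE[F\,|\,\B_t]$. Put $G^n:=|DF^n|$ and, for $\lambda\in[0,1]$, $Y^\lambda:=Y'+\lambda(Y-Y')$. The path $(Y-Y')_{\cdot\wedge t}$ has Cameron--Martin norm $\sqrt{A_t}$, so
\begin{equation}\label{segment}
|F^n_t(Y)-F^n_t(Y')|\le\sqrt{A_t}\int_0^1G^n_t(Y^\lambda)\,d\lambda .
\end{equation}
Define
$$
Z^\lambda_t:=\exp\Big(-\int_0^t(U'_s+\lambda v_s)\,d\nu_s-\frac12\int_0^t|U'_s+\lambda v_s|^2ds\Big).
$$
Write the martingale $G^n_t$ as a stochastic integral and evaluate it along $Y^\lambda$. It\^o's formula then shows that $Z^\lambda_tG^n_t(Y^\lambda)$ is a nonnegative local martingale. Hence $\E[Z^\lambda_\tau G^n_\tau(Y^\lambda)]\le V$ for every $\{\G_t\}$-stopping time $\tau\le T$.

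The function $\lambda\mapsto\log Z^\lambda_t$ is concave. By \eqref{logL}, $Z^0_t=1/L_t(Y')$ and $Z^1_t=1/L_t(Y)$. Thus $Z^\lambda_t\ge1/\max(L_t(Y),L_t(Y'))$, and \eqref{segment} gives, with $0/0:=0$,
$$
\E\left[\frac{|F^n_\tau(Y)-F^n_\tau(Y')|}{\sqrt{A_\tau}\,\max(L_\tau(Y),L_\tau(Y'))}\right]\le V .
$$
By Doob's inequality, $\sup_t|F^n_t-L_t|\to0$ in $\bP$-probability. Fatou's lemma therefore yields
$$
\E\,J_\tau\le V,\qquad\mbox{where }J_t:=\frac{1-e^{-|\ell_t|}}{\sqrt{A_t}} .
$$
For $r>0$, the process $J$ is continuous on $[\tau_r,T]$. Stopping it at the first time after $\tau_r$ at which $J\ge c$, we get $\PP(\sup_{t\ge\tau_r}J_t\ge c)\le V/c$. This bound does not depend on $r$, so $\sup_{r>0}J_{\tau_r}<\infty$ almost surely. Since $A_{\tau_r}\le r^2$ and $\ell$ has bounded paths, condition (ii) of Proposition \ref{crit} holds.
\end{proof}

\begin{remark}\rm
Let $f$ be bounded and Lipschitz on $\C$, and take $L=e^{-f}/\bE e^{-f}$. Then $U$ is adapted to the filtration of $\nu$, and \eqref{logL} gives
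$$\E\Big[f\Big(\nu+\int_0^\cdot U_s\,ds\Big)+\frac12\int_0^T|U_s|^2ds\Big]=-\log\bE e^{-f}.$$
So the infimum in the formula of Bou\'e and Dupuis \cite{BD98} is attained by a control adapted to the driving noise, with no convexity assumption on $f$. The link between attainment and strong solvability is studied in \cite{Us14}.
\end{remark}

We turn to dependent signals. Let $\theta$ be an $\F_0$-measurable random element of an arbitrary measurable space, and let $(B,W)$ be an $\{\F_t\}$-Brownian motion in $\R^{m+d}$. The system is
\begin{equation}\label{system}
\begin{aligned}
dX_t&=b_t(\theta,X,Y)\,dt+\sigma_t(\theta,X,Y)\,dB_t+\rho_t(\theta,X,Y)\,dW_t,& X_0&=x_0(\theta),\\
dY_t&=h_t(\theta,X,Y)\,dt+dW_t,& Y_0&=0,
\end{aligned}
\end{equation}
where $X$ is finite-dimensional and all the data are jointly measurable. We assume that there are a constant $\gamma$ and a measurable function $K\ge0$ such that $|\rho|\le\gamma$ and such that, for each $\varphi\in\{b,\sigma,\rho,h\}$ and each value $\vartheta$ of $\theta$,
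\begin{equation}\label{lip}
\begin{gathered}
|\varphi_t(\vartheta,x,y)-\varphi_t(\vartheta,x',y')|\le\gamma\|x-x'\|_t+K_t(\vartheta)\|y-y'\|_t,\\
\int_0^T\big(|\varphi_t(\vartheta,0,0)|^2+K_t(\vartheta)^2\big)\,dt<\infty .
\end{gathered}
\end{equation}
Then \eqref{system} has a unique strong solution, and the signal $z_t:=h_t(\theta,X,Y)$ has almost surely finite energy. We define the gain as
$$\bar K:=\Big(\int_0^TK_t(\theta)^2dt\Big)^{1/2}.$$

\begin{theorem}\label{main}
Suppose that $|\rho|\le\gamma$, that \eqref{lip} holds, and that $\E\bar K<\infty$. Then the observation $Y$ in \eqref{system} has the innovation property.
\end{theorem}

\begin{proof}
{\it Step 1. The likelihood.} Let $\Pi$ be the law of $\alpha:=(\theta,B)$, and let $\bP_0:=\Pi\otimes\bP$, with coordinates $(a,y)$, $a=(\vartheta,w)$. Under $\bP_0$, consider the equation
\begin{equation}\label{ref}
d\Xi_t=(b_t-\rho_th_t)\,dt+\sigma_t\,dw_t+\rho_t\,dy_t,\qquad\Xi_0=x_0(\vartheta),
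\end{equation}
with coefficients evaluated at $(\vartheta,\Xi,y)$. Since $\rho$ is bounded, they are locally Lipschitz and of linear growth in $\Xi$, with adapted constants which are square integrable in time. So \eqref{ref} has a unique strong solution $\Xi(a,y)$. Fix a positive predictable version of
$$
\Lambda_t(a,y):=\exp\Big(\int_0^th_s\,dy_s-\frac12\int_0^t|h_s|^2ds\Big).
$$

Let $\zeta_n:=\inf\{t:\int_0^t|h_s|^2ds\ge n\}\wedge T$. Under the probability $\Lambda_{\zeta_n}\cdot\bP_0$, the pair $(\Xi,y)$ solves \eqref{system} up to time $\zeta_n$. By uniqueness, the image of $\Lambda_T\cdot\bP_0$ under $(a,\Xi,y)$ and the law of $(\alpha,X,Y)$ coincide on the set where the energy of $h$ is less than $n$. Letting $n\to\infty$, we see that they coincide everywhere. In particular, $X=\Xi(\alpha,Y)$ and $\Lambda_T$ has mean $1$. Thus the positive local martingale $\Lambda$ is a martingale for the filtration $\{\sigma(a)\vee\B_t\}$. This gives the Kallianpur--Striebel formula: for each $t$,
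\begin{equation}\label{bayes}
L_t=\int\Lambda_t(a,\cdot)\,\Pi(da)\quad\bP\mbox{-a.s.},\qquad
\PP(\alpha\in da\,|\,\F^Y_t)=\frac{\Lambda_t(a,Y)}{L_t(Y)}\,\Pi(da).
\end{equation}

By \eqref{immersion}, $(B,W)$ is a Brownian motion for the usual augmentation $\{\mathcal H_t\}$ of $\{\F_t\vee\F^{Y'}_t\}$. We have
\begin{equation}\label{Yprime}
Y'=W+\int_0^\cdot(z_s-v_s)\,ds,
\end{equation}
with a drift of finite energy. The change of probability in the proof of Proposition \ref{uac} then shows that the law of $(\alpha,Y')$ is absolutely continuous with respect to $\bP_0$. So we may define
$$
X':=\Xi(\alpha,Y'),\qquad z'_t:=h_t(\theta,X',Y'),\qquad \delta z:=z-z',\qquad R_t:=\frac{\Lambda_t(\alpha,Y')}{\Lambda_t(\alpha,Y)} .
$$

By \eqref{immersion} again, the conditional law in \eqref{bayes} is also that of $\alpha$ given $\F^Y_t\vee\F^{Y'}_t$. Consequently,
$$
\E[R_t\,|\,\F^Y_t\vee\F^{Y'}_t]=\frac{L_t(Y')}{L_t(Y)}=e^{-\ell_t}.
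$$
Let $\tau^n$ be the first multiple of $T2^{-n}$ which is strictly greater than $\tau_r$, or $T$ if $\tau_r=T$. Summing over the values of $\tau^n$, we get $\E[R_{\tau^n}e^{\ell_{\tau^n}}1_G]=\PP(G)$ for all $G\in\G_{\tau_r}$. The processes $R$ and $\ell$ are continuous, so Fatou's lemma gives
\begin{equation}\label{key}
1-e^{-\ell_{\tau_r}}\le\E[1-R_{\tau_r}\,|\,\G_{\tau_r}].
\end{equation}

{\it Step 2. The difference of the signals.} By \eqref{ref} and \eqref{Yprime},
$$
dX'_t=b'_t\,dt+\sigma'_t\,dB_t+\rho'_t\,dW_t+\rho'_t(\delta z_t-v_t)\,dt,
$$
where the primes mean evaluation at $(\theta,X',Y')$. For $t\le\tau_r$ we have $\|Y-Y'\|_t\le r\sqrt{\tau_r-\tau_0}$. Hence the difference of the two values of each coefficient, and in particular $|\delta z_t|$, is at most
\begin{equation}\label{diff}
\gamma\|X-X'\|_t+rK_t(\theta)\sqrt{\tau_r-\tau_0}.
\end{equation}
Moreover, $|\rho'|\le\gamma$ and $A_{\tau_r}\le r^2$. We bound $\tau_r-\tau_0$ by $T$ and, after the usual localization, apply the inequalities of Doob and Gronwall conditionally on $\theta$. This yields
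$$
\E\big[\|X-X'\|_{\tau_r}^2\,\big|\,\theta\big]\le Cr^2(1+\bar K)^2,\qquad r\ge0,
$$
where $C$ denotes a constant depending only on $\gamma$ and $T$. The case $r=0$ shows that $\delta z=0$ on $[0,\tau_0]$. By \eqref{diff}, we therefore have
$$
D_r:=\Big(\int_0^{\tau_r}|\delta z_s|^2ds\Big)^{1/2}\le\sqrt{\tau_r-\tau_0}\,\big(\gamma\|X-X'\|_{\tau_r}+r\bar K\big).
$$
The conditional Cauchy--Schwarz inequality and dominated convergence now give
\begin{equation}\label{Dr}
\frac{\E D_r}{r}\le C\,\E\Big[(1+\bar K)\,\E[\tau_r-\tau_0\,|\,\theta]^{1/2}\Big]\longrightarrow0\quad\mbox{as }r\downarrow0 .
\end{equation}
This is the only use of the assumption $\E\bar K<\infty$.

{\it Step 3. Uniform integrability.} Set
$$
\xi_r:=\frac1r\int_0^{\tau_r}(z_s-U_s)\cdot v_s\,ds,\qquad
\eta_r:=\frac1r\int_0^{\tau_r}U_s\cdot v_s\,ds .
$$
The process $v1_{[0,\tau_r]}/r$ has energy at most $1$ and vanishes a.e.\ outside $[\tau_0,\tau_r]$, while $z$ and $U$ have finite energy. Thus $\xi_r\to0$ and $\eta_r\to0$ almost surely. Since $\nu-W=\int_0^\cdot(z_s-U_s)\,ds$, we also have
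$$
\xi_r=\frac1r\int_0^{\tau_r}v_s\,d\nu_s-\frac1r\int_0^{\tau_r}v_s\,dW_s ,
$$
where the first integral is taken in $\{\G_t\}$ and the second in $\{\mathcal H_t\}$. Indeed, this identity is clear for simple $\{\G_t\}$-predictable integrands, and it extends by approximation in $L^2(dt\times d\PP)$. It follows that $\E\,\xi_r^2\le4$, whatever the tails of $z$ are. The family $\{\xi_r\}$ is thus uniformly integrable, and $\E|\xi_r|\to0$.

{\it Step 4. Conclusion.} From the definition of $\Lambda$ and \eqref{Yprime},
$$
-\log R_t=\int_0^t\delta z_s\,dW_s+\frac12\int_0^t|\delta z_s|^2ds+\int_0^t(z_s-\delta z_s)\cdot v_s\,ds .
$$
Using $1-R\le1\wedge|\log R|$ and $1\wedge(D_r^2/2)\le D_r$, we get
$$
1-R_{\tau_r}\le H_r+r|\eta_r|,\qquad H_r:=\Big|\int_0^{\tau_r}\delta z_s\,dW_s\Big|+(1+r)D_r+r|\xi_r| .
$$
By the Burkholder--Davis--Gundy inequality, \eqref{Dr} and Step 3, we have $\E H_r=o(r)$. Since $\eta_r$ is $\G_{\tau_r}$-measurable, \eqref{key} implies
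$$
\frac{1-e^{-\ell^+_{\tau_r}}}{r}\le\frac{\E[H_r\,|\,\G_{\tau_r}]}{r}+|\eta_r|\longrightarrow0\quad\mbox{in probability}.
$$
This gives condition (i) of Proposition \ref{crit}.
\end{proof}

\section{Non-uniqueness}

One example shows that neither the order of integrability in Theorem \ref{main} nor the order of smoothness in Theorem \ref{BV} can be lowered. As in \cite{Ts75}, it uses a sequence of time intervals accumulating at $0$. The separation of two solutions from one scale to the next is also the mechanism of the examples of Hess-Childs and Rowan \cite{HR26}. Here the density is chosen to be a mixture of Gaussian Markov densities.

\begin{theorem}\label{counter}
Let $d=1$ and $T=1$. There is a process $(a,c)$, independent of $W$ and with bounded paths, such that the solution of
\begin{equation}\label{linear}
dY_t=(a_tY_t+c_t)\,dt+dW_t,\qquad Y_0=0,
\end{equation}
does not have the innovation property, although

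(i) $\E\big[(\int_0^1a_t^2\,dt)^{p/2}\big]<\infty$ for every $p\in(0,1)$;

(ii) the signal $z_t=a_tY_t+c_t$ satisfies $\E\int_0^1z_t^2\,dt<\infty$;

(iii) the density $L$ of the law of $Y$ lies between two positive constants and is H\"older continuous for $\|\cdot\|_1$ of every order $p\in(0,1)$.
\end{theorem}

\begin{proof}
Put
$$t_k:=4^{-k},\qquad\eps_k:=16^{-k^2},\qquad N_k:=16^{(k+1)(k+2)},$$
and, for an integer $k_0\ge2$ to be chosen at the end,
\begin{equation}\label{riesz}
L(y):=\prod_{k\ge k_0}\big(1+\eps_k\sin(N_ky_{t_k})\sin(y_{2t_k}-y_{t_k})\big).
\end{equation}
The product converges uniformly and lies between two positive constants. The intervals $[t_k,2t_k]$ are disjoint. The $k$-th factor is $\B_{2t_k}$-measurable and has conditional mean $1$ given $\B_{t_k}$. Hence $L$ is a probability density, and its drift is
\begin{equation}\label{drift}
u_t(y)=\frac{\eps_k\sin(N_ky_{t_k})\,e^{-(2t_k-t)/2}\cos(y_t-y_{t_k})}{1+\eps_k\sin(N_ky_{t_k})\,e^{-(2t_k-t)/2}\sin(y_t-y_{t_k})},\qquad t\in(t_k,2t_k],\quad k\ge k_0,
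\end{equation}
with $u_t=0$ at all other times. Note that $|u_t|\le2\eps_k$ on $(0,2t_k]$.

{\it Step 1. A linear equation with law $L\cdot\bP$.} Let $r_1<\dots<r_{2k}$ be the times $t_i$ and $2t_i$, $1\le i\le k$. Put $r_0:=0$ and $y^{(k)}:=(y_{r_1},\dots,y_{r_{2k}})$. A product of sines of linear forms is a convex combination of cosines of affine forms. Expanding \eqref{riesz} and grouping the terms by their largest index, we obtain
\begin{equation}\label{fourier}
L(y)=1+\sum_{k\ge k_0}\sum_{j\in J_k}\lambda_j\cos(\omega_j\cdot y^{(k)}+\phi_j).
\end{equation}
Here the $J_k$ are disjoint finite sets, $\lambda_j>0$, $\sum_{j\in J_k}\lambda_j\le2\eps_k$, and the $\ell^1$-norm of $\omega_j$, $j\in J_k$, is at most $\sum_{i=1}^k(N_i+2)\le2N_k$. Since
\begin{equation}\label{sum}
\sum_k\eps_k(kN_k)^p<\infty\quad\mbox{for all }p\in(0,1),
\end{equation}
the H\"older continuity in (iii) follows from \eqref{fourier}.

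Let $s_k:=1/(2N_k^2)$, and let $g_k$ be the centered Gaussian density on $\R^{2k}$ with covariance $s_kI$. For $j\in J_k$ set $\lambda'_j:=\lambda_je^{s_k|\omega_j|^2/2}\le e\lambda_j$, and define
$$
q_k(m):=\sum_{j\in J_k}\lambda'_j\big(1+\cos(\omega_j\cdot m+\phi_j)\big)\in[0,4e\eps_k],\qquad q_0:=1-\sum_k\sum_{j\in J_k}\lambda'_j>0 .
$$
Convolution with $g_k$ multiplies the $j$-th cosine by $e^{-s_k|\omega_j|^2/2}$. Thus \eqref{fourier} becomes
\begin{equation}\label{mixture}
L=q_0+\sum_{k\ge k_0}\int_{\R^{2k}}G_{k,m}\,p_k(m)q_k(m)\,dm,
\end{equation}
where
$$
p_k(m):=\bE\,g_k(y^{(k)}-m),\qquad G_{k,m}(y):=\frac{g_k(y^{(k)}-m)}{p_k(m)} .
$$

Each $G_{k,m}$ is a probability density on $\C$, and we compute its drift. For $t\in[r_{i-1},r_i)$, the function
$$x\mapsto\bE\Big[\prod_{l\ge i}e^{-(y_{r_l}-m_l)^2/(2s_k)}\,\Big|\,y_t=x\Big]$$
is proportional to $\exp\big(-(x-\bar m_i)^2/(2(V_i+r_i-t))\big)$. This follows by backward induction, with $\bar m_i$ linear in $m$ and
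$$V_{2k}=s_k,\qquad \frac1{V_i}=\frac1{s_k}+\frac1{V_{i+1}+r_{i+1}-r_i}\le\frac{2k}{s_k}.$$
So the drift of $G_{k,m}$ equals $(\bar m_i-y_t)/(V_i+r_i-t)$ on $[r_{i-1},r_i)$ and vanishes after $r_{2k}$. It has the form $a_ty_t+c_t$ with bounded deterministic functions $a$ and $c$, and
\begin{equation}\label{gain}
\int_0^1a_t^2\,dt\le\sum_{i=1}^{2k}\frac1{V_i}\le8k^2N_k^2 .
\end{equation}

Let $\theta$ be independent of $W$, equal to $0$ with probability $q_0$, and distributed on $\{k\}\times\R^{2k}$ with density $p_kq_k$. Take for $(a,c)$ the preceding functions if $\theta=(k,m)$, and $(0,0)$ if $\theta=0$. By \eqref{mixture}, the solution of \eqref{linear} has law $L\cdot\bP$. The set $\{k\}\times\R^{2k}$ has probability at most $4e\eps_k$, so (i) follows from \eqref{sum} and \eqref{gain}.

By \eqref{logL}, the conditional mean energy of $z$ given $\theta=(k,m)$ is $2\bE[G_{k,m}\log G_{k,m}]$. Let $\Sigma_k$ be the covariance matrix of $y^{(k)}$ under $\bP$. The formula for the entropy of a Gaussian law and Hadamard's inequality give
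$$
\int\bE[G_{k,m}\log G_{k,m}]\,p_k(m)\,dm=\frac12\log\det\Big(I+\frac{\Sigma_k}{s_k}\Big)\le k\log\Big(1+\frac1{s_k}\Big).
$$
Hence $\E\int_0^1z_t^2\,dt\le8e\sum_k\eps_kk\log(1+2N_k^2)<\infty$, which is (ii).

{\it Step 2. Failure of the innovation property.} Suppose that the property holds. Then $Y=\Psi(\nu)$ for a Borel map $\Psi$ such that, for each $t$, the restriction of $\Psi(w)$ to $[0,t]$ is $\bP$-a.s.\ a function of the restriction of $w$. For $n>k_0$, let $f^n$ be the continuous path which is $0$ on $[0,t_n/2]$, affine on $[t_n/2,t_n]$, and equal to $\pi/N_n$ on $[t_n,1]$. Its Cameron--Martin norm tends to $0$. Put $Y^n:=\Psi(\nu+f^n)$. By Lusin's theorem and Proposition \ref{uac},
\begin{equation}\label{conv}
\|Y^n-Y\|_1\to0\quad\mbox{in probability}.
\end{equation}
By absolute continuity, $Y^n=\nu+f^n+\int_0^\cdot u_s(Y^n)\,ds$, and $Y^n=Y$ on $[0,t_n/2]$.

Fix $n$, and set for $k_0\le k\le n$
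$$
\Delta_k:=\frac{N_k}2(Y^n_{t_k}-Y_{t_k}),\qquad\Phi_k:=\frac{N_k}2(Y^n_{t_k}+Y_{t_k}),\qquad E_k:=\{|\sin\Delta_k|\ge2^{-k}\}.
$$
The drift vanishes on every interval $(t_k/2,t_k]$. So $\Delta_n=\pi/2$ and $\PP(E_n)=1$. We also have
\begin{equation}\label{close}
|Y^n_{t_k}-Y_{t_k}|\le\frac{\pi}{N_n}+4\eps_{k+1}t_k\le2\eps_{k+1}.
\end{equation}

Let $k_0<k\le n$, and put
$$I_k:=\int_{t_k}^{2t_k}e^{-(2t_k-t)/2}\cos(\nu_t-\nu_{t_k})\,dt .$$
In \eqref{drift}, evaluated at $Y$, replace the denominator by $1$ and $Y_t-Y_{t_k}$ by $\nu_t-\nu_{t_k}$. Each replacement produces an error of at most $2\eps_k^2$. Since $t_k\le1/4$, it follows that
$$
\Big|\int_{t_k}^{2t_k}u_t(Y)\,dt-\eps_kI_k\sin(N_kY_{t_k})\Big|\le\eps_k^2 .
$$
The same estimate holds for $Y^n$. Subtracting the two and using \eqref{close}, we get
\begin{equation}\label{rec}
|\Delta_{k-1}-M_k\cos\Phi_k|\le N_{k-1}(\eps_{k+1}+\eps_k^2)\le2^{-k},\qquad M_k:=16^kI_k\sin\Delta_k .
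\end{equation}
Outside an event of probability at most $t_k$, we have $|\nu_t-\nu_{t_k}|\le1$ on $[t_k,2t_k]$, and then $I_k\ge t_k/4$. If moreover $E_k$ occurs, then $|M_k|\ge2^{k-2}\ge1$.

The variable $M_k$ is determined by the path of $\nu$ up to $t_k/2$ and by its increments after $t_k$. Given these, $\Phi_k$ is a constant plus $N_k(\nu_{t_k}-\nu_{t_k/2})$, so it is Gaussian with variance at least $1$. Therefore $\cos\Phi_k$ has a conditional density bounded by $C(1-x^2)^{-1/2}$ on $(-1,1)$, where $C$ now denotes a universal constant. For $|M|\ge1$ and $\eta\in(0,1)$, the set $\{x\in[-1,1]:|\sin(Mx)|\le\eta\}$ has Lebesgue measure at most $C\eta$. Hence $\cos\Phi_k$ belongs to it with conditional probability at most $C\sqrt\eta$.

If $E_{k-1}$ does not occur, then $|\sin(M_k\cos\Phi_k)|\le3\cdot2^{-k}$ by \eqref{rec}. We conclude that
$$
\PP(E_k\setminus E_{k-1})\le4^{-k}+C\,2^{-k/2}.
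$$
Choose $k_0$ so that the sum of the right-hand sides over $k>k_0$ is at most $1/2$. Then $\PP(E_{k_0})\ge1/2$ for every $n>k_0$. But \eqref{conv} implies that $\Delta_{k_0}\to0$ in probability as $n\to\infty$. This contradiction completes the proof.
\end{proof}

\end{document}
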